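\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wind}{wind}

\title{Fourier series over the closed geodesics of a $k$-differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

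\begin{document}

\begin{abstract}
We show that the Green function of a $k$-differential on the sphere with at most two cone angles outside $\pi\Z$ is a convergent sum, over its closed geodesics, of products of winding numbers. This gives an exact periodic orbit formula for the Dirichlet problem in every right-angled polygon and every rational right triangle. To prove it, we decompose the Sobolev space of an arbitrary translation surface by showing that the unitary part of its Beurling transform has pure point spectrum. We also give a sharp bound, valid for any holonomy, for the number of cylinders of large width in terms of the Laplace spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a non-zero $k$-differential on a compact Riemann surface whose poles have order less than $k$. Then $|\xi|^{2/k}$ is a Euclidean cone metric of finite area, and its holonomy is a finite group of rotations. We speak of a \textit{translation surface} if this group is trivial and of a \textit{half-translation surface} if it lies in $\{\pm1\}$. More generally, a \textit{flat surface} is a closed, connected, oriented surface $M$ with a Euclidean cone metric of arbitrary holonomy, together with a finite non-empty set $\Sigma$ containing the cone points. Closed geodesics are always required to avoid $\Sigma$. They come in maximal parallel families called \textit{cylinders}. A cylinder $C$ has a circumference $\ell(C)$ and a width $w(C)$, and we write $\gamma_{C,y}$ for its closed geodesic at height $y\in(0,w(C))$. When $k>2$ these geodesics may cross themselves.

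One would like to know how many cylinders a surface has and how they lie on it. For $k$-differentials, Masur \cite{Mas88,Mas90} proved that the number with circumference at most $L$ is of order $L^2$. Eskin-Masur \cite{EM01} obtained asymptotics for almost every translation surface, and Eskin-Mirzakhani-Mohammadi \cite{EMM15} obtained Ces\`aro asymptotics for every one. Aygun \cite{Ayg25} identified the constants for generic $k$-differentials with $k$ prime and genus greater than two, and Apisa-Aygun \cite{AA26} determined the relevant orbit closures for all $k$ in positive genus. Genus zero is special. Athreya-Eskin-Zorich \cite{AEZ16} computed the constants for generic right-angled billiards, and Eskin-Kontsevich-Zorich \cite{EKZ14} showed that the area-weighted constant is the same throughout a genus zero stratum of quadratic differentials.

All of these are statements about a limit. In this paper we prove an exact identity on each individual surface. Its model is the flat torus, where every Fourier mode is constant along one family of closed geodesics, so that the closed geodesics account for every function on the surface. We find that this remains true for a large class of surfaces with cone points, although their Laplace eigenfunctions are not explicit.

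Let $G$ be the Green function of $M$, that is, the kernel of the operator which inverts the non-negative Laplacian on functions of mean zero and annihilates constants. If $M$ is a sphere, let $n_{C,y}$ be the \textit{winding number} of $\gamma_{C,y}$. This is the function which is locally constant off the geodesic, increases by one when the geodesic is crossed from right to left, and has mean zero.

\begin{theorem}\label{thm:green}
Let $M$ be a $k$-differential on the sphere with at most two cone angles outside $\pi\Z$. Then
\[
G(x,x')=\sum_C\frac1{\ell(C)}\int_0^{w(C)}n_{C,y}(x)\,n_{C,y}(x')\,dy,
\]
where $C$ runs over all cylinders of $M$. The series converges unconditionally in $L^2(M\times M)$.
\end{theorem}

The hypothesis holds for every genus zero quadratic differential. It also holds for the quotient, by the hyperelliptic involution, of every surface in the hyperelliptic components studied in \cite{CG22,Ayg25}. No genericity is needed. The cone points contribute no terms of their own, in contrast with the trace formula for the wave equation.

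For billiards the formula involves only ordinary winding numbers in the plane. The double of a polygon $P$ is a flat sphere, and each of its closed geodesics $\gamma_{C,y}$ projects to a periodic billiard path $\beta_{C,y}$ in $P$.

\begin{corollary}\label{cor:billiards}
Let $P$ be a simple polygon whose angles are rational multiples of $\pi$, at most two of which are not multiples of $\pi/2$. Then the Dirichlet Green function of $P$ is
\[
G_P(x,x')=\frac12\sum_C\frac1{\ell(C)}\int_0^{w(C)}\wind(\beta_{C,y},x)\,\wind(\beta_{C,y},x')\,dy
\]
in $L^2(P\times P)$, where $C$ runs over the cylinders of the double. In particular, the torsional rigidity of $P$ is
\[
\iint_{P\times P}G_P=\frac12\sum_C\frac1{\ell(C)}\int_0^{w(C)}\big(\text{signed area enclosed by }\beta_{C,y}\big)^2\,dy .
\]
\end{corollary}

Theorem \ref{thm:green} follows from a structure theorem that holds in every genus. Let $X$ be a translation surface, and let $\cD(X)=H^1(X)/\C$ be the Sobolev space of complex-valued functions modulo constants, with the inner product $\int\nabla u\cdot\nabla\bar v$. For $\theta\in\R/\pi\Z$, let $\cD_\theta$ consist of the functions whose derivative in direction $\theta$ vanishes. The gradient of such a function is supported on the cylinders in that direction. The Teichm\"uller disc of $X$ is a family of complex structures $X_\mu$, $|\mu|<1$, on the same surface, with $X_0=X$. A class $c\in H^1(X;\C)$ has a harmonic representative $h_\mu(c)$ for each of them. Let $\cK\subset\cD(X)$ be the closed span of the primitives of the exact forms $h_\mu(c)-h_0(c)$.

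\begin{theorem}\label{thm:decomposition}
For every translation surface $X$ there is an orthogonal decomposition
\[
\cD(X)=\cK\oplus\bigoplus_{\theta\in\R/\pi\Z}\cD_\theta .
\]
\end{theorem}

Thus the variation of harmonic forms is the only obstruction to expanding a function over the closed geodesics. Taking invariants under the deck group of the holonomy cover gives a decomposition for every $k$-differential. In the setting of Theorem \ref{thm:green} the invariant part of $\cK$ is zero.

Part of this orthogonality survives for arbitrary holonomy, and it bounds the number of cylinders when they are ordered by width. Let $N_M(\lambda)$ be the number of Laplace eigenvalues in $(0,\lambda^2]$, counted with multiplicity, and let $N_{wid}(M,h)$ be the number of cylinders of width at least $h$.

\begin{theorem}\label{thm:weyl}
For every flat surface $M$ and every $\lambda>0$,
\[
2\sum_C\left\lfloor\frac{\lambda\,w(C)}{2\pi}\right\rfloor\le N_M(\lambda).
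\]
Consequently $N_{wid}(M,h)\le(\frac\pi2+o(1))\Area(M)/h^2$ as $h\to0$, and
\[
\limsup_{L\to\infty}\frac1L\int_0^LN_{wid}(M,e^{-t})e^{-2t}\,dt\le\frac3\pi\Area(M).
\]
The first and last inequalities are equalities for a torus with one marked point.
\end{theorem}

This applies to the double of any polygon, rational or not. The finiteness of $N_{wid}(M,h)$ goes back to \cite{GKT95,HHM09}. The exponent of $h$ can also be reached by a packing argument in the style of Vorobets \cite{Vor05}, so the point of Theorem \ref{thm:weyl} is the comparison with the spectrum and the sharp constant.

Two limitations should be stated plainly. We prove no asymptotic formula for the number of cylinders ordered by length when the holonomy is infinite. Also, the proof of Theorem \ref{thm:green} needs a compact holonomy cover, and we do not know whether Corollary \ref{cor:billiards} holds for irrational right triangles.

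\subsection{Outline}
Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:proof} we prove Theorem \ref{thm:decomposition}. The summands $\cD_\theta$ are the eigenspaces of a contraction, $\cK$ is its completely non-unitary part, and the work lies in excluding continuous spectrum from the unitary part. In Section \ref{sec:sums} we deduce Theorem \ref{thm:green} and Corollary \ref{cor:billiards} and prove Theorem \ref{thm:weyl}.

\subsection{Acknowledgments}
The contraction we use is a compression of the Beurling-type partial isometry introduced by Forni \cite{For97}, and the idea of studying directional flows through its spectrum is his. Averaging an analytic quantity over large circles in a Teichm\"uller disc in order to detect cylinders is the method of \cite{EKZ14}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cylinders}
Formally, a cylinder $C$ is an orientation-preserving local isometry
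\[
\iota_C:(\R/\ell\Z)\times(0,w)\to M\setminus\Sigma
\]
which sends the horizontal circles, or \textit{leaves}, to primitive closed geodesics and does not extend to a wider cylinder. We identify cylinders that differ by reparametrization and write $y$ for the height coordinate. The map $\iota_C$ extends to the compact closed cylinder and has bounded multiplicity. The image of each boundary circle meets $\Sigma$.

\begin{lemma}\label{lem:transverse}
If two different points in the disjoint union of all cylinders have the same image in $M$, then the leaves through them are transverse at that image.
\end{lemma}

\begin{proof}
Tangent leaves are the same closed geodesic, so by maximality they belong to the same cylinder $C$. There is then an orientation-preserving isometry $\sigma\ne\mathrm{id}$ of $(\R/\ell\Z)\times\R$ which takes one point to the other and satisfies $\iota_C\circ\sigma=\iota_C$ where both sides are defined. If $\sigma$ is a half-turn, it has a fixed point in the cylinder, and $\iota_C$ is not locally injective there. If $\sigma$ is a translation along the leaves, they are not primitive. If $\sigma$ is a translation that changes the height, then $\iota_C$ extends to the infinite cylinder, contrary to maximality.
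\end{proof}

In particular, cylinders on a half-translation surface are embedded. On a translation surface, each direction decomposes the complement of finitely many saddle connections into finitely many cylinders and minimal components \cite{Str84}. A minimal component is an open invariant set in which every infinite leaf is dense.

\subsection{The Dirichlet space}
On a flat surface, $C_c^\infty(M\setminus\Sigma)$ is dense in $H^1(M)$ because points have zero capacity. The Laplacian is the operator of the Dirichlet form on $H^1(M)$. Its spectrum is discrete, and bracketing on a triangulation gives Weyl's law $N_M(\lambda)\sim\Area(M)\lambda^2/4\pi$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\cD(M)=H^1(M)/\C$, and $\|\cdot\|_p$ for $L^p$ norms.

On a translation surface $X$ with flat coordinate $z$, put $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$. Integration by parts gives
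\begin{equation}\label{eq:isometry}
\langle u,v\rangle=4\int\partial u\,\overline{\partial v}=4\int\db u\,\overline{\db v}.
\end{equation}
Hence $\partial\cD$ and $\db\cD$ are closed subspaces of $L^2(X)$. Let $\cO$ be the finite-dimensional space of functions $a$ such that $a\,dz$ is a holomorphic one-form on $X$. By Weyl's lemma, and because square-integrable holomorphic one-forms extend over $\Sigma$,
\begin{equation}\label{eq:hodge}
L^2(X)=\partial\cD\oplus\cO=\db\cD\oplus\overline{\cO}.
\end{equation}
The derivative in direction $\theta$ is $\partial_\theta=e^{i\theta}\partial+e^{-i\theta}\db$.

\begin{lemma}\label{lem:invariant}
If $u\in\cD_\theta$, then $\nabla u=0$ almost everywhere outside the cylinders in direction $\theta$. On each of these cylinders, $u$ is an $H^1$ function of the height.
\end{lemma}

\begin{proof}
On a flat rectangle with a side in direction $\theta$, the function $u$ is an $H^1$ function of the transverse coordinate. So $u$ has a representative which is continuous on $X\setminus\Sigma$ and constant along leaves. It is therefore constant on each minimal component.
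\end{proof}

\subsection{Teichm\"uller discs}
For $|\mu|<1$, let $X_\mu$ be the complex structure with local coordinate $z+\mu\bar z$. For one-forms $\alpha=a\,dz+b\,d\bar z$ and $\alpha'=a'dz+b'd\bar z$, the $L^2$ inner product $D_\mu$ of $X_\mu$ is given by
\begin{equation}\label{eq:Dmu}
(1-|\mu|^2)D_\mu(\alpha,\alpha')=2(1+|\mu|^2)\int(a\overline{a'}+b\overline{b'})-4\bar\mu\int b\overline{a'}-4\mu\int a\overline{b'}.
\end{equation}
We abbreviate $D_\mu(du,du)$ to $D_\mu(u)$. By \eqref{eq:isometry},
\begin{equation}\label{eq:Dmu2}
D_\mu(u)=\frac{4\,\|\db u-\mu\,\partial u\|_2^2}{1-|\mu|^2}.
\end{equation}

Let $Y_{t,\theta}$ be the translation surface obtained from $X$ by contracting direction $\theta$ and expanding the perpendicular direction, each by the factor $e^t$. It has the same area form and the same cylinders as $X$. Its complex structure is $X_\mu$ with $\mu=\mu(t,\theta)=-e^{2i\theta}\tanh t$, and for this $\mu$
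\begin{equation}\label{eq:Dmu3}
D_\mu(u)=e^{2t}\|\partial_\theta u\|_2^2+e^{-2t}\|\partial_{\theta+\pi/2}u\|_2^2 .
\end{equation}
For a translation surface $Y$, let $\varepsilon(Y)$ be the minimum of $1$ and the length of the shortest saddle connection. We use two theorems about a fixed surface $X$ of area one and genus at least two, with $\Sigma$ its set of zeros.

\begin{theorem}[Kerckhoff-Masur-Smillie \cite{KMS86}]\label{thm:kms}
For almost every $\theta$, the straight-line flow $\phi^\theta_s$ on $X$ is ergodic for area.
\end{theorem}

\begin{theorem}[{Eskin-Masur \cite[Theorem 5.2]{EM01}}]\label{thm:em}
There is $p>1$ such that
\[
\sup_{t>0}\int_0^{2\pi}\varepsilon(Y_{t,\theta})^{-p}\,d\theta<\infty .
\]
\end{theorem}

\subsection{Contractions}
Let $T$ be a contraction of a Hilbert space. The set
\[
\cU=\{u:\|T^nu\|=\|T^{*n}u\|=\|u\|\text{ for all }n\ge0\}
\]
is a closed subspace which reduces $T$, and $T$ is unitary on it \cite[Theorem I.3.2]{NF70}. It contains every eigenvector whose eigenvalue has modulus one. The equality $\|Tv\|=\|v\|$ is equivalent to $(1-T^*T)v=0$. It follows that $\cU^\perp$ is the closed span of the spaces
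\begin{equation}\label{eq:cnu}
T^{*n}\operatorname{Ran}(1-T^*T)\quad\text{and}\quad T^n\operatorname{Ran}(1-TT^*),\qquad n\ge0 .
\end{equation}

\section{Proof of Theorem \ref{thm:decomposition}}\label{sec:proof}

None of the spaces in the theorem depends on the regular points in $\Sigma$. On a torus $\cK=0$, and the theorem is the Fourier expansion. So throughout this section $X$ has genus at least two and area one, and $\Sigma$ is its set of zeros.

\subsection{The Beurling contraction}
Define an operator $T$ on $\cD=\cD(X)$ by
\[
\langle Tu,v\rangle=4\int\db u\,\overline{\partial v}.
\]
By \eqref{eq:isometry}, $\partial(Tu)$ is the orthogonal projection of $\db u$ to $\partial\cD$. Likewise $\db(T^*u)$ is the projection of $\partial u$ to $\db\cD$. Thus $T$ is a contraction, and on its unitary part $\cU$
\begin{equation}\label{eq:exact}
\partial(Tu)=\db u\qquad(u\in\cU).
\end{equation}

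\begin{lemma}\label{lem:eigen}
The eigenspace of $T$ with eigenvalue $-e^{2i\theta}$ is $\cD_\theta$.
\end{lemma}

\begin{proof}
The equation $\partial_\theta u=0$ says that $\db u=-e^{2i\theta}\partial u$. This implies $Tu=-e^{2i\theta}u$ by the definition of $T$. Conversely, an eigenvector with this eigenvalue lies in $\cU$, and we apply \eqref{eq:exact}.
\end{proof}

\begin{lemma}\label{lem:K}
The orthogonal complement of $\cU$ is $\cK$.
\end{lemma}

\begin{proof}
For $a\in\cO$ and $b\in\overline\cO$, define $q(a),p(b)\in\cD$ by
\[
\langle q(a),v\rangle=4\int a\,\overline{\db v},\qquad\langle p(b),v\rangle=4\int b\,\overline{\partial v}.
\]
By \eqref{eq:hodge}, $\|Tu\|=\|u\|$ if and only if $\db u\perp\cO$, that is, $u\perp q(\cO)$. So the range of $1-T^*T$ is $q(\cO)$. In the same way the range of $1-TT^*$ is $p(\overline\cO)$.

Write $h_0(c)=a\,dz+b\,d\bar z$ with $a\in\cO$ and $b\in\overline\cO$. All such pairs occur. Write $h_\mu(c)=h_0(c)+du_\mu$. The condition that this form be $D_\mu$-orthogonal to all exact forms becomes, by \eqref{eq:Dmu} and \eqref{eq:hodge},
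\[
\big(1+|\mu|^2-\bar\mu T-\mu T^*\big)u_\mu=\mu\,q(a)+\bar\mu\,p(b).
\]
The operator on the left is at least $(1-|\mu|)^2$, so it is invertible. It preserves both $\cU$ and $\cU^\perp$, and the right side lies in $\cU^\perp$. Hence $\cK\subset\cU^\perp$.

For the other inclusion, expand $u_\mu$ near $\mu=0$ as a power series in $\mu$ and $\bar\mu$. All coefficients lie in the closed subspace $\cK$. The coefficient of $\mu^{n+1}$ is $T^{*n}q(a)$, and that of $\bar\mu^{n+1}$ is $T^np(b)$. These vectors span a dense subspace of $\cU^\perp$ by \eqref{eq:cnu}.
\end{proof}

Let $\cV$ be the orthogonal complement in $\cU$ of the eigenvectors of $T$. The last two lemmas give the orthogonal decomposition
\begin{equation}\label{eq:three}
\cD=\cK\oplus\bigoplus_\theta\cD_\theta\oplus\cV .
\end{equation}
It remains to show that $\cV=0$. We record two properties of $\cV$.

\begin{lemma}\label{lem:poisson}
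Let $\varphi\in\cV$, and put
\[
F(\mu)=\sup\{|\langle u,\varphi\rangle|^2:u\in\cV,\ D_\mu(u)\le1\}.
\]
Then $F$ is harmonic on the unit disc, and $F(0)=\|\varphi\|^2$.
\end{lemma}

\begin{proof}
For $u\in\cV$, equations \eqref{eq:Dmu2} and \eqref{eq:exact} give
\[
D_\mu(u)=\frac{\|(T-\mu)u\|^2}{1-|\mu|^2}.
\]
Since $T$ is unitary on $\cV$, the operator $T-\mu$ is invertible there. If $\sigma$ is the spectral measure of $\varphi$, then
\[
F(\mu)=(1-|\mu|^2)\,\|(T^*-\bar\mu)^{-1}\varphi\|^2=\int_{|\zeta|=1}\frac{1-|\mu|^2}{|\zeta-\mu|^2}\,d\sigma(\zeta).\qedhere
\]
\end{proof}

Call $u\in H^1(X)$ \textit{balanced} if, on each cylinder, the mean of $u$ over a leaf does not depend on the leaf. This property is the same for $X$ and for every $Y_{t,\theta}$.

\begin{lemma}\label{lem:balanced}
Every $u\in\cV$ is balanced.
\end{lemma}

\begin{proof}
Let $C$ be a cylinder in direction $\theta$, let $f\in L^2(0,w(C))$, and define
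\[
\Lambda(v)=\int_C\partial v\;\overline{f(y)} .
\]
The integral of $\partial_\theta v$ over almost every leaf is zero, so
\begin{equation}\label{eq:leaf}
\int_C\db v\;\overline{f(y)}=-e^{2i\theta}\Lambda(v)\qquad(v\in\cD).
\end{equation}
For $v\in\cU$ the left side is $\Lambda(Tv)$ by \eqref{eq:exact}. So the vector representing $\Lambda|_\cU$ is zero or an eigenvector of the unitary operator $T^*|_\cU$, and hence of $T$. Therefore $\Lambda$ vanishes on $\cV$. By \eqref{eq:leaf} again, both $\partial u$ and $\db u$ are orthogonal to $f(y)$ on $C$ when $u\in\cV$. The same then holds for the derivative of $u$ with respect to $y$. As $f$ is arbitrary, the mean of $u$ over the leaf at height $y$ has derivative zero.
\end{proof}

\subsection{A Poincar\'e inequality for balanced functions}
The Poincar\'e constant of a surface $Y$ can be as large as $\varepsilon(Y)^{-1}$, and its square is too large to be controlled by Theorem \ref{thm:em}. We show that only long cylinders are responsible for this. In this subsection $Y$ is a surface of area one in the stratum of $X$, we write $\varepsilon=\varepsilon(Y)$, and lengths and gradients are those of $Y$.

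For $0<r\le1$, let $B_r$ be the closed $r$-neighborhood of $\Sigma$. Let $Z_r$ be the set of points outside $B_r$ that lie on a closed geodesic of length at most $r$.

\begin{lemma}\label{lem:iso}
Let $\Omega\subset Y$ be an open set whose boundary consists of finitely many disjoint smooth simple closed curves avoiding $\Sigma$. Then
\[
\min\{\Area(\Omega),1-\Area(\Omega)\}\le\frac{|\partial\Omega|}{r}+\frac{|\partial\Omega\cap(B_r\cup Z_r)|}{\varepsilon}.
\]
\end{lemma}

\begin{proof}
The left side is at most $1/2$, so we may assume $|\partial\Omega|\le r$.

Suppose that some boundary curve $\gamma$ is not null-homotopic. Its geodesic representative can be taken to consist of saddle connections, so $|\gamma|\ge\varepsilon$. Let $x\in\gamma\setminus B_r$, and lift $x$ to the universal cover. The closed ball of radius $r$ about the lift is a Euclidean disc without cone points, and it contains the lift of $\gamma$ that starts at its center. So it contains a second lift of $x$. The segment between the two lifts projects to a geodesic loop at $x$ of length at most $r$. Since the holonomy is trivial, this loop is a closed geodesic. Thus $\gamma\subset B_r\cup Z_r$, and the second term on the right is at least one.

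Otherwise every boundary curve $\gamma$ bounds a disc. All cone angles are at least $2\pi$, so this disc has area at most $|\gamma|^2/4\pi$ by the isoperimetric inequality in non-positive curvature \cite{BR33}. Any two of the discs are nested or disjoint. The complement of their union is therefore connected, and it misses $\partial\Omega$. So the union contains $\Omega$ or its complement. The left side is then at most $|\partial\Omega|^2/4\pi\le|\partial\Omega|/r$.
\end{proof}

\begin{proposition}\label{prop:poincare}
There is a constant $A$, depending only on the stratum, such that the following hold for $u\in H^1(Y)$.
\begin{enumerate}
\item We have $\inf_{c\in\C}\|u-c\|_2\le A\,\varepsilon^{-1}\|\nabla u\|_2$.
\item If $u$ is balanced, then $\inf_{c\in\C}\|u-c\|_1\le A\,\varepsilon^{-1/2}\|\nabla u\|_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $u$ is real. Lemma \ref{lem:iso} with $r=1$ shows that the Cheeger constant of $Y$ is at least $\varepsilon/2$. Part (1) is then Cheeger's inequality.

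For part (2), take $r=\sqrt\varepsilon$. Let $f\in C_c^\infty(Y\setminus\Sigma)$ be real. Apply Lemma \ref{lem:iso} to $\{f>s\}$ for regular values $s\neq0$ and integrate in $s$. The co-area formula gives
\begin{equation}\label{eq:coarea}
\inf_c\|f-c\|_1\le\frac1r\int_Y|\nabla f|+\frac1\varepsilon\int_{B_r\cup Z_r}|\nabla f| .
\end{equation}
By density this holds for all real $f\in H^1(Y)$.

Call a cylinder \textit{long} if $\ell(C)\le r<w(C)$. Long cylinders are pairwise disjoint, since a leaf of one that met another would have to cross it and would have length greater than $r$. Let $x\in Z_r$, and let $d$ be the distance from $x$ to one of the boundary circles of a cylinder through $x$ with circumference at most $r$. That circle contains a point of $\Sigma$, so $d^2+r^2/4>r^2$ and $d>r/2$. Thus $x$ lies in a long cylinder, at distance more than $r/2$ from both of its boundary circles.

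On a long cylinder $C$, let $m_C$ be the common mean of $u$ over the leaves. Wirtinger's inequality on each leaf gives
\[
\|u-m_C\|_{L^2(C)}\le\frac r{2\pi}\|\nabla u\|_{L^2(C)} .
\]
Let $\chi$ be the function of the height which is $1$ on $\partial C$, is $0$ at distance at least $r/2$ from $\partial C$, and is linear in between. Define $f=m_C+\chi\cdot(u-m_C)$ on each long cylinder and $f=u$ elsewhere. Then $f\in H^1(Y)$, and
\[
\|f-u\|_2\le r\|\nabla u\|_2,\qquad\|\nabla f\|_2\le2\|\nabla u\|_2,\qquad\nabla f=0\text{ on }Z_r .
\]
The area of $B_r$ is at most $\Theta r^2/2$, where $\Theta$ is the sum of the cone angles. Now \eqref{eq:coarea} and the Cauchy-Schwarz inequality yield
\[
\inf_c\|u-c\|_1\le\Big(r+\frac2r+\frac{\sqrt{2\Theta}\,r}{\varepsilon}\Big)\|\nabla u\|_2 .
\]
Since $r=\sqrt\varepsilon\le1$, this proves (2).
\end{proof}

\subsection{Absence of continuous spectrum}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
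Let $\nu$ be a function on $X$ with mean zero and $|\nu|\le1$. Let $\varphi\in\cV$ represent the bounded functional $u\mapsto\int u\nu$ on $\cV$, and let $F$ be as in Lemma \ref{lem:poisson}. We will show that $\varphi=0$.

Fix $t>0$ and $\theta$, and write $\mu=\mu(t,\theta)$ and $\varepsilon=\varepsilon(Y_{t,\theta})$. Let $u\in\cV$ satisfy $D_\mu(u)\le1$. The quantity $D_\mu(u)$ is the Dirichlet energy of $u$ on $Y_{t,\theta}$, and $u$ is balanced by Lemma \ref{lem:balanced}. Proposition \ref{prop:poincare}(2) gives $|\int u\nu|\le A\varepsilon^{-1/2}$. Hence
\begin{equation}\label{eq:thin}
F(\mu)\le A^2\varepsilon^{-1}.
\end{equation}

For a second estimate, let $S>0$ and put
\[
\nu_{S,\theta}=\frac1S\int_0^S\nu\circ\phi_s^\theta\,ds .
\]
By \eqref{eq:Dmu3} we have $\|\partial_\theta u\|_2\le e^{-t}$, and so $\|u-u\circ\phi^\theta_{-s}\|_2\le se^{-t}$. The flow preserves area, and therefore
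\[
\Big|\int u\nu-\int u\,\nu_{S,\theta}\Big|\le Se^{-t}.
\]
The function $\nu_{S,\theta}$ has mean zero. Proposition \ref{prop:poincare}(1) now gives
\begin{equation}\label{eq:thick}
F(\mu)\le2A^2\varepsilon^{-2}\|\nu_{S,\theta}\|_2^2+2S^2e^{-2t}.
\end{equation}

Let $\delta>0$. Average $F(\mu(t,\theta))$ over $\theta$, using \eqref{eq:thin} where $\varepsilon<\delta$ and \eqref{eq:thick} elsewhere. In the first range $\varepsilon^{-1}\le\delta^{p-1}\varepsilon^{-p}$. The mean value property and Theorem \ref{thm:em} give
\[
\|\varphi\|^2\le A'\delta^{p-1}+\frac{A^2}{\pi\delta^2}\int_0^{2\pi}\|\nu_{S,\theta}\|_2^2\,d\theta+2S^2e^{-2t},
\]
where $A'$ does not depend on $t$, $S$ or $\delta$. First let $t\to\infty$. Next let $S\to\infty$. The integral tends to zero by Theorem \ref{thm:kms}, the mean ergodic theorem and dominated convergence. Finally let $\delta\to0$. We obtain $\varphi=0$.

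So every $u\in\cV$ integrates to zero against every bounded function of mean zero. Such a $u$ is constant. Thus $\cV=0$, and \eqref{eq:three} is the asserted decomposition.
\end{proof}

\section{Sums over closed geodesics}\label{sec:sums}

We first deduce the formula for the Green function. We then turn to billiards and to the counting problem.

\begin{proof}[Proof of Theorem \ref{thm:green}]
Write $G$ also for the Green operator. We will prove that for every $\nu\in L^2(M)$,
\begin{equation}\label{eq:parseval}
\int_M(G\nu)\,\bar\nu=\sum_C\frac1{\ell(C)}\int_0^{w(C)}\Big|\int_Mn_{C,y}\,\nu\Big|^2dy .
\end{equation}
Neither side changes when a constant is added to $\nu$, so we assume that $\nu$ has mean zero.

\medskip
\textit{Step 1: holonomy $\{\pm1\}$.}
Suppose that all cone angles lie in $\pi\Z$. The holonomy is not trivial, because the sphere has no holomorphic one-forms. Let $X\to M$ be the holonomy double cover and $\tau$ its deck involution. Pullback identifies $\cD(M)$, up to a constant factor in the norm, with the $\tau$-invariant part of $\cD(X)$.

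The derivative of $\tau$ is $-1$. So $\tau$ preserves each $\cD_\theta$ and is holomorphic for each $X_\mu$. Since $X/\tau$ is a sphere, $\tau$ acts by $-1$ on $H^1(X;\C)$. It follows that $\tau^*h_\mu(c)=-h_\mu(c)$ for all $\mu$ and $c$, and hence $\tau$ acts by $-1$ on $\cK$. By Theorem \ref{thm:decomposition}, $\cD(M)$ is the orthogonal sum of the $\tau$-invariant parts of the spaces $\cD_\theta$.

Each cylinder $C$ of $M$ is embedded, and each of its leaves separates the sphere. For $f\in L^2(0,w(C))$, put
\[
u_{C,f}=\int_0^{w(C)}f(y)\,n_{C,y}\,dy .
\]
This function is constant on each side of $C$, and its differential on $C$ is $f(y)\,dy$. So $\|u_{C,f}\|^2=\ell(C)\int|f|^2$. Let $\cD_C$ be the closed subspace formed by these functions. By Lemma \ref{lem:invariant}, the invariant part of $\cD_\theta$ is the sum of the spaces $\cD_C$ over the cylinders in direction $\theta$. This sum is orthogonal, because parallel cylinders are disjoint. We conclude that
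\[
\cD(M)=\bigoplus_C\cD_C .
\]

The vector $G\nu\in\cD(M)$ represents the functional $u\mapsto\int u\bar\nu$, and the left side of \eqref{eq:parseval} is $\|G\nu\|^2$. The squared norm of its projection to $\cD_C$ is
\[
\sup_{f\ne0}\frac{|\int u_{C,f}\,\bar\nu|^2}{\ell(C)\int|f|^2}=\frac1{\ell(C)}\int_0^{w(C)}\Big|\int_Mn_{C,y}\,\nu\Big|^2dy .
\]
So \eqref{eq:parseval} is Parseval's identity.

\medskip
\textit{Step 2: the general case.}
Consider the square of the holonomy character of $M\setminus\Sigma$. It is non-trivial on the loop around a cone point exactly when the angle is outside $\pi\Z$. The product of these loops is trivial. So if we are not in Step 1, there are exactly two such points, and the character has some finite order $d$. The associated cyclic cover $\rho:Q\to M$ has degree $d$ and is branched only over those two points. Hence $Q$ is a sphere, and its holonomy is $\{\pm1\}$. We mark the preimage of $\Sigma$ on $Q$.

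A closed geodesic of $M$ has trivial holonomy. So every cylinder $C$ of $M$ lifts to $d$ cylinders of $Q$ with the same circumference and width. They are distinct because they have different directions, and every cylinder of $Q$ arises in this way. Let $\tilde C$ be one of the lifts. The sum of $n_{\tilde C,y}$ over the fibers of $\rho$ has the same jumps as $n_{C,y}$ and has mean zero, so it equals $n_{C,y}$. Therefore
\[
\int_Qn_{\tilde C,y}\,(\nu\circ\rho)=\int_Mn_{C,y}\,\nu .
\]
Also $G_Q(\nu\circ\rho)=(G\nu)\circ\rho$. Thus each side of \eqref{eq:parseval} for $(Q,\nu\circ\rho)$ is $d$ times the corresponding side for $(M,\nu)$, and Step 1 applies.

\medskip
\textit{Step 3: convergence of the kernels.}
For a finite set $E$ of cylinders, let $G_E$ be the operator whose kernel is the partial sum over $E$. By \eqref{eq:parseval}, the operators $G-G_E$ lie between $0$ and $G$ and decrease to zero as quadratic forms. So $G-G_E=G^{1/2}R_EG^{1/2}$, where $0\le R_E\le1$ and $R_E\to0$ strongly. By Weyl's law, $G^{1/2}$ is in the Schatten class $S_4$. It follows that $G-G_E\to0$ in the Hilbert-Schmidt norm, which is the $L^2$ norm of the kernel.
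\end{proof}

\begin{remark}
A surface in one of the hyperelliptic components of \cite{CG22,Ayg25} has at most two orbits of singularities under the hyperelliptic involution. All other cone points of the quotient sphere have angle $\pi$. Theorem \ref{thm:green} therefore applies to the quotient, and it computes the part of the Green function that is even under the involution.
\end{remark}

\begin{remark}
For a quadratic differential $M$ with non-trivial holonomy, genus zero is necessary for the spaces $\cD_\theta$ to span $\cD(M)$. Indeed, a non-zero holomorphic one-form on $M$ pulls back to a form $a\,dz$ on the double cover with $a\circ\tau=-a$. The function $a$ is not constant, so $a\notin\overline\cO$. By \eqref{eq:hodge}, the vector $q(a)\in\cK$ from Lemma \ref{lem:K} is non-zero, and it is $\tau$-invariant.
\end{remark}

\subsection{Billiards}

\begin{proof}[Proof of Corollary \ref{cor:billiards}]
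The cone angles of the double $M$ are twice the angles of $P$, so Theorem \ref{thm:green} applies. Identify $P$ with the front face of $M$, and write $x^*$ for the point on the back face behind $x$. Since $x\mapsto x^*$ extends to an isometric involution fixing $\partial P$,
\[
G_P(x,x')=\tfrac12\big(G(x,x')-G(x^*,x')-G(x,x'^*)+G(x^*,x'^*)\big).
\]
It remains to check that
\[
n_{C,y}(x)-n_{C,y}(x^*)=\wind(\beta_{C,y},x).
\]
The left side vanishes near every point of $\partial P$ that is not on $\beta_{C,y}$. The projection of the back face to $P$ reverses orientation. So the left side increases by one whenever a segment of $\beta_{C,y}$ is crossed from right to left, whichever face that segment comes from. These two properties characterize the winding number. The second formula follows by integrating over $P\times P$.
\end{proof}

As a check, take the unit square. The billiard paths of slope $\pm1$ are inscribed rectangles of length $2\sqrt2$. The one that meets a side at position $s\in(0,1)$ has area $2s(1-s)$, and $dy=ds/\sqrt2$. This family lifts to two cylinders, which together contribute
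\[
\frac14\int_0^14s^2(1-s)^2\,ds=\frac1{30}.
\]
The torsional rigidity of the square is
\[
\sum_{m,n\text{ odd}}\frac{64}{\pi^6m^2n^2(m^2+n^2)}=0.0351\ldots,
\]
and the terms with $m=n$ add up to $1/30$.

\subsection{Counting cylinders by width}
Now let $M$ be any flat surface. For a cylinder $C$ and a bounded function $f$ on $(0,w(C))$, define
\[
\Pi_Cf(x)=\sum_{p\in\iota_C^{-1}(x)}f(y(p)).
\]
Let $\delta_{CC'}$ be $1$ if $C=C'$ and $0$ otherwise.

\begin{lemma}\label{lem:crossing}
For any two cylinders $C,C'$ there is a constant $\kappa$ such that
\begin{equation}\label{eq:L2}
\int_M\Pi_Cf\;\overline{\Pi_{C'}g}=\delta_{CC'}\,\ell(C)\int f\bar g+\kappa\int f\int\bar g
\end{equation}
for all bounded $f$ and $g$. If $f$ and $g$ are in $H^1_0$ of their intervals, then $\Pi_Cf$ and $\Pi_{C'}g$ are in $H^1(M)$, and
\begin{equation}\label{eq:H1}
\langle\Pi_Cf,\Pi_{C'}g\rangle=\delta_{CC'}\,\ell(C)\int f'\,\overline{g'} .
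\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:L2} is the integral of $f(y)\overline{g(y')}$ over the set of pairs $(p,p')$ with $\iota_C(p)=\iota_{C'}(p')$. When $C=C'$, the diagonal contributes the first term on the right.

At any other pair the two leaves are transverse, by Lemma \ref{lem:transverse}. Unroll the two cylinders into infinite strips in the plane, placed so that their maps to $M$ agree near $p$ and $p'$. The strips meet in a parallelogram, and the two maps agree on all of it. So the component of $(p,p')$ is a parallelogram, parametrized bijectively by $(y,y')\in(0,w(C))\times(0,w(C'))$. If the strips meet at angle $\psi$, its area element is $dy\,dy'/|\sin\psi|$. The maps $\iota_C$ and $\iota_{C'}$ have bounded multiplicity, so these parallelograms have finite total area and are finite in number. This proves \eqref{eq:L2}.

If $f$ and $g$ are smooth with compact support, then so are $\Pi_Cf$ and $\Pi_{C'}g$ on $M\setminus\Sigma$. In the same computation for the gradients, each parallelogram contributes a multiple of $\int f'\int\overline{g'}$, which is zero. This proves \eqref{eq:H1} for such functions. The general case follows by approximation, using \eqref{eq:L2} and \eqref{eq:H1}.
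\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Fix $\lambda$ and a finite set of cylinders. For each cylinder $C$ in the set, let $f_C$ be a linear combination of the functions $e^{2\pi imy/w(C)}$ with $1\le|m|\le\lambda w(C)/2\pi$. Then $f_C$ has mean zero, and $f_C-f_C(0)$ vanishes at both endpoints. Consider the functions
\[
u=c+\sum_C\Pi_C\big(f_C-f_C(0)\big),\qquad c\in\C .
\]
By \eqref{eq:H1},
\[
\|\nabla u\|_2^2=\sum_C\ell(C)\int|f_C'|^2\le\lambda^2\sum_C\ell(C)\int|f_C|^2 .
\]
The equality here shows that these functions form a space of dimension $1+2\sum_C\lfloor\lambda w(C)/2\pi\rfloor$.

Put $u_0=\sum_C\Pi_Cf_C$. Each $f_C$ has mean zero. So by \eqref{eq:L2}, $u_0$ is orthogonal in $L^2(M)$ to every $\Pi_C1$, and it is also orthogonal to the constants. Hence $u_0\perp u-u_0$. Using \eqref{eq:L2} once more,
\[
\|u\|_2^2\ge\|u_0\|_2^2=\sum_C\ell(C)\int|f_C|^2\ge\lambda^{-2}\|\nabla u\|_2^2 .
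\]
By the min-max principle, the Laplacian has at least $1+2\sum_C\lfloor\lambda w(C)/2\pi\rfloor$ eigenvalues in $[0,\lambda^2]$. Exactly one of them is zero. The finite set was arbitrary, so the first inequality follows.

Take $\lambda=2\pi/h$. Weyl's law gives
\begin{equation}\label{eq:multiples}
\sum_{m\ge1}N_{wid}(M,mh)=\sum_C\Big\lfloor\frac{w(C)}h\Big\rfloor\le\Big(\frac\pi2+o(1)\Big)\frac{\Area(M)}{h^2}.
\end{equation}
The term $m=1$ gives the second assertion. It also shows that $\Phi(t)=N_{wid}(M,e^{-t})e^{-2t}$ is bounded on $\R$, since $\Phi(t)=0$ for very negative $t$. In terms of $\Phi$, inequality \eqref{eq:multiples} reads
\[
\sum_{m\ge1}m^{-2}\,\Phi(t-\log m)\le\frac\pi2\Area(M)+o(1).
\]
Keep the terms with $m\le m_0$ and average over $t\in[0,L]$. A bounded shift changes the average of $\Phi$ by $O(1/L)$. Letting $L\to\infty$ and then $m_0\to\infty$ bounds the upper limit of the averages of $\Phi$ by
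\[
\frac{\pi\Area(M)}{2\,\zeta(2)}=\frac3\pi\Area(M).
\]

Finally, let $M=\C/\Gamma$ have one marked point. Its cylinders correspond to the pairs $\pm v$ of primitive vectors of $\Gamma$, with width $w=\Area(M)/|v|$. Its non-zero eigenvalues are the numbers $(2\pi m/w)^2$, one for each such pair and each integer $m\ne0$. So the first inequality is an equality. Counting primitive vectors gives $N_{wid}(M,h)\sim\frac3\pi\Area(M)/h^2$, so the last one is an equality too.
\end{proof}

\end{document}
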